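\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Limits of Monitoring in the Principal-Agent Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal can contract on an outcome that is a noisy signal of her agent's action. We ask what can happen when a regulator gives her more information than the outcome, or less. By the informativeness principle, more information puts the price of inducing each action between its first-best and second-best levels. We prove an exact converse: whatever the outcome distributions are, \emph{every} price list within these bounds is generated by some additional signal. Moreover, one pass/fail test implements any action and expected transfer that cover the first-best price and leave the principal at least her second-best utility. This is a counterpart, for the classic moral hazard model, of the surplus triangle of Bergemann, Brooks and Morris. It holds for a risk-neutral agent with limited liability and for a risk-averse agent with unlimited liability, and it fails in general when the two frictions are combined. We then settle, for a risk-neutral agent, a question of Babichenko, Talgam-Cohen, Xu and Zabarnyi on a regulator who can only garble the outcome. Implementability is then NP-complete. With $n$ actions, it can be decided up to an incentive error of $\eps$ by solving about $n^{O(1/\sqrt\eps)}$ linear programs, and this exponent is optimal under the Exponential Time Hypothesis.
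\end{abstract}

\section{Introduction}
\paragraph{The price of an action.}
In the classic model of moral hazard~\cite{H79,GH83,I90}, an agent takes a hidden costly action, the action generates a random outcome, and a principal pays the agent as a function of that outcome. Grossman and Hart~\cite{GH83} split the principal's problem in two. She first finds the least expected transfer that induces each action, which we call the action's \emph{price}. She then picks the action whose income exceeds its price by the most. Prices are \emph{first-best} when she sees the action, and \emph{second-best} when she sees only the outcome. Her information affects her choice and her utility only through this price list.

\subsection{Information Beyond the Outcome}
Principals often see more than the outcome. The basic result on additional signals is the \emph{informativeness principle}~\cite{H79,S79,GH83}: they never raise a price, and under suitable conditions an informative signal lowers it. Later work determines when a signal has value~\cite{CEG14,CEG19} and when one information structure is better for the principal than another~\cite{K95,X25}.

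These results give the direction in which prices move. They do not say which price lists can occur, and so they do not say which action will be taken or who will gain. Prices are linked to each other, because evidence that separates one action from its alternatives usually helps to induce other actions as well.

\subsection{Adding and Removing Information}
Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ} proposed to study all information structures at once, through a \emph{regulator} who chooses what the principal observes. They sought a moral hazard analogue of the theorem of Bergemann, Brooks and Morris~\cite{BBM15} on price discrimination, and showed that simple thresholds describe what the regulator can implement. Their regulator is unconstrained, however. In particular, it can hide the outcome, and their construction relies on this to pool all the actions into two groups. We keep the outcome in the model.

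\begin{question*}
Given arbitrary outcome distributions, which actions and transfers can arise under an optimal contract if the principal observes \emph{at least} the outcome? Which can arise if she observes \emph{at most} the outcome?
\end{question*}

The first half asks for all the possible effects of monitoring in the classic model. The second half is the problem of Blackwell-dominated information structures, left open in~\cite[Section~7]{BTXZ}.

\subsection{Applications}
A firm that introduces monitoring software cannot hide sales figures from its managers, so it can only add information. The first half of the question also concerns an analyst who knows the outcome distributions, but not what else the parties can contract on. A privacy rule or a platform's rating system, in contrast, processes data that already exist, and can only remove information.

\subsection{Our Results}
\paragraph{Adding information.} Our main result (Theorems~\ref{thm:neutral} and~\ref{thm:averse}) is that the price lists generated by additional signals form exactly the box
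\[
\prod_{\text{actions }b}\big[\text{first-best price of }b,\ \text{second-best price of }b\big].
\]
One pass/fail test can lower any one price to any level in its interval while leaving every other price \emph{exactly} unchanged. Hence an action and a transfer are implementable if and only if the transfer covers the first-best price and the principal gets at least her second-best utility. For instance, with a risk-neutral agent there is always a test that restores efficiency and gives the entire gain to the agent.

The result covers both standard models of moral hazard, with no assumption on the finite outcome distributions. Among linear and strictly concave utilities, it holds in this generality precisely when there is exactly one friction:
\begin{center}\small
\begin{tabular}{lll}
\toprule
 & Limited liability & Unlimited liability\\
\midrule
Risk-neutral & holds (Theorem~\ref{thm:neutral}) & every price is first-best or infinite\\
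Strictly risk-averse & fails (Proposition~\ref{pro:both}) & holds (Theorem~\ref{thm:averse})\\
\bottomrule
\end{tabular}
\end{center}
With both frictions it still holds if only deviations to cheaper actions matter. Taking an uninformative outcome recovers the limited liability characterizations of action-transfer pairs in~\cite{BTXZ}.

The proof starts from duality. Each action's price is held up by a single mixed deviation, which we call its \emph{mimic}. Given the outcome, the mimics define a Markov chain on the actions. Our test runs this chain from the agent's true action and reports whether it reaches the target action. The test cannot tell any other action from its mimic, so no other price moves. The main step is to show that it nevertheless brings the target's price down to first best.

\paragraph{Removing information.} For a risk-neutral agent with limited liability, we characterize the pairs implementable by garbling (Proposition~\ref{pro:char}), building on a reduction to two signals due to Mahzoon, Shourideh and Zetlin-Jones~\cite{MSZ}. Here no efficiently computable thresholds exist unless $\mathrm P=\mathrm{NP}$: implementability is NP-complete, and the best welfare is NP-hard to approximate even within a factor of $2^n$. If the agent may err by $\eps$ off the equilibrium path, we give an approximation scheme with exponent $O(1/\sqrt\eps)$, and we prove a matching lower bound (Theorems~\ref{thm:ptas} and~\ref{thm:hard}).

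\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:neutral} and~\ref{sec:averse} treat added information, and Section~\ref{sec:garble} treats garbling. Section~\ref{sec:related} compares our results with earlier work, and Section~\ref{sec:con} lists what remains open.

\section{Model}\label{sec:model}
We add an exogenous outcome to the model of~\cite{BTXZ}. An instance has the following components.
\begin{itemize}
\item A set $A$ of $n$ actions. Action $i$ has a \emph{cost} $c_i\ge0$ for the agent and an expected \emph{income} $r_i\geq 0$ for the principal. We write $w_i=r_i-c_i$.
\item A \emph{default} action $0\notin A$. It is observed, involves no transfer, and gives utility $0$ to the agent and $r_0\ge0$ to the principal.
\item A finite set $\Omega$ of \emph{outcomes} and a row-stochastic matrix $F$. Row $F_i$ is the distribution of the outcome under $i\in A$. Incomes may, but need not, be expectations of a reward attached to the outcome.
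\item The agent's utility for money, $v$. It is continuous, concave and strictly increasing on an interval that is unbounded above. Under \emph{limited liability} this interval is $[0,\infty)$ and $v(0)=0$. Under \emph{unlimited liability} $v$ is unbounded below, as in~\cite{GH83}. We always assume one of the two. The agent is \emph{risk-neutral} if $v(t)=t$.
\end{itemize}
Let $J$ be the range of $v$ and let $h=v^{-1}$. Then $J$ is an interval with no largest element, and $h$ is continuous, convex and strictly increasing. We assume $c_i\in J$ for all $i\in A$.

An \emph{information structure} is a row-stochastic matrix $I$ with rows indexed by $A$ and finitely many columns, called \emph{signals}. If $I'=IG$ for a row-stochastic matrix $G$, then $I'$ is a \emph{garbling} of $I$ and $I$ is a \emph{refinement} of $I'$.

We record a \emph{contract} as a vector $z$ that promises utility $z(\sigma)\in J$, and hence transfer $h(z(\sigma))$, after signal $\sigma$. It \emph{induces} $b\in A$ if
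\[
I_b\cdot z-c_b\ge0\qquad\text{and}\qquad I_b\cdot z-c_b\ge I_i\cdot z-c_i\quad\text{for all }i\in A.
\]
The \emph{price} $P_I(b)$ is the infimum of the expected transfer $I_b\cdot h(z)$ over these contracts, and is $\infty$ if there are none. The first-best price is $h(c_b)$ and the second-best price is $P_F(b)$. For a risk-neutral agent with unlimited liability, subtracting a constant from a contract shows that every finite price is first-best. From now on we exclude this frictionless case: under unlimited liability, $v$ is not affine.

The following facts go back to~\cite{GH83}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item If $I$ refines $I'$, then $h(c_b)\le P_I(b)\le P_{I'}(b)$ for all $b\in A$.
\item Let $I^k\to I$, where all these matrices have the same zero entries. Suppose that $z^k$ induces $a$ under $I^k$, with expected transfers tending to $p<\infty$. Then some contract induces $a$ under $I$ with expected transfer $p$. In particular, finite prices are attained.
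\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first inequality follows from Jensen's inequality and $I_b\cdot z\ge c_b$. If $I'=IG$ and $z$ is a contract for $I'$, then $Gz$ is a contract for $I$. It gives every action the same utility and, by Jensen's inequality, a weakly smaller expected transfer.

(b) Let $S$ be the support of $I_a$. On $S$, the probabilities $I^k_a$ are bounded away from zero. The values of $z^k$ on $S$ are bounded below. This is clear under limited liability. Otherwise, two supporting lines of $h$ with different slopes give $h(y)\ge\kappa y+\delta|y|-K$ with $\kappa,\delta>0$, and since $I^k_a\cdot z^k\ge0$, the numbers $I^k_a\cdot|z^k|$ are bounded. Thus $h(z^k)$ is bounded below on $S$, and it is bounded above because its expectation is. So along a subsequence, $z^k$ converges on $S$ to some $z\in J^S$.

Under limited liability, set $z=0$ outside $S$. All the constraints pass to the limit, because $z^k\ge0$ outside $S$. Under unlimited liability, the participation constraint and the constraints against actions supported in $S$ pass to the limit. A sufficiently low value of $z$ outside $S$ deters the other actions.
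\end{proof}

\paragraph{Implementability.} The regulator chooses $I$, the principal chooses a contract, and the agent best responds, resolving ties as the principal prefers. The principal's equilibrium utility is
\[
\pi_I=\max\Big\{r_0,\ \max_{b\in A}\big(r_b-P_I(b)\big)\Big\}.
\]
We say that $I$ \emph{implements} $(a,s)\in A\times\R$ if some equilibrium has action $a$ and expected transfer $s$. Equivalently, $s=P_I(a)$ and $r_a-s=\pi_I$.\footnote{The default action needs no separate treatment. By Lemma~\ref{lem:basic}(a), it arises under some refinement of $F$ if and only if it arises under $F$, and under some garbling if and only if it arises under the uninformative structure.}

\paragraph{Tests.} A \emph{test} is an array $q\in[0,1]^{A\times\Omega}$, where $q_i(\omega)$ is the probability of passing given action $i$ and outcome $\omega$. Adding it to $F$ gives the refinement $F^q$ defined by
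\[
F^q_i(\omega,+)=F_i(\omega)\,q_i(\omega),\qquad F^q_i(\omega,-)=F_i(\omega)\,(1-q_i(\omega)).
\]
For a distribution $\mu$ on $A$, we write $F_\mu=\sum_i\mu_iF_i$ and $c_\mu=\sum_i\mu_ic_i$.

\section{Risk-Neutral Agent}\label{sec:neutral}
We now show that the bounds of Lemma~\ref{lem:basic}(a) are the only restrictions on the effect of additional information.

\begin{theorem}\label{thm:neutral}
Let the agent be risk-neutral with limited liability, and let $F$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item A vector $p\in(\R\cup\{\infty\})^A$ is the price list of some refinement of $F$ if and only if $c_b\le p_b\le P_F(b)$ for all $b\in A$. It suffices to add one test for each price that changes.
\item A pair $(a,s)$ is implementable by a refinement of $F$ if and only if $c_a\le s\le r_a-\pi_F$. It suffices to add one test.
\end{enumerate}
Thus the principal's and the agent's utilities $(x,y)$ can arise with action $a$ if and only if $x\ge\pi_F$, $y\ge0$ and $x+y=w_a$.
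\end{theorem}

Two examples precede the proof. The first shows what the theorem gives the regulator, and the second shows why simpler tests do not work.

\begin{example}
Suppose that $a^*\in A$ maximizes welfare and $w_{a^*}\ge r_0$, so that $w_{a^*}\geq\pi_F$. By part~(b), some test implements $a^*$ and gives the agent $w_{a^*}-\pi_F$. Moral hazard then causes no loss of welfare, yet the principal earns exactly what she earned without the test.

Part~(a) does not involve the incomes. So even a regulator who does not know them, and has no power over transfers, can use monitoring to present the principal with any price list in the box.
\end{example}

\begin{example}
Take three actions with costs $(0,1,2)$ and incomes $(1,\frac94,6)$, and let $r_0=0$. Let $F_1=(\frac34,\frac14)$, $F_2=(\frac14,\frac34)$ and $F_3=(\frac12,\frac12)$. Action 3 cannot be induced, since an even mixture of the other two has the same outcome distribution and is cheaper. We have $P_F=(0,\frac32,\infty)$ and $\pi_F=1$.

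Suppose that we want to implement action 2, which gives the principal at most $\frac54$. A test passed by action 2 alone lets her induce action 3 for an expected transfer of $4$. A test passed by actions 2 and 3, as in~\cite{BTXZ}, lets her induce it for $2$. In both cases she prefers action 3.

Instead, let action 2 always pass and action 1 always fail. Let action 3 pass with probability $\frac14$ after the first outcome and $\frac34$ after the second. Its row is then still the average of the other two rows, so it still cannot be induced. Paying $1$ for a pass induces action 2.
\end{example}

The next three lemmas hold for every utility function in our model, and we use them again in Section~\ref{sec:averse}.

\begin{lemma}\label{lem:mimic}
If $P_F(b)>h(c_b)$, there is a distribution $\mu$ on $A\setminus\{b\}$ such that every $z\in J^\Omega$ satisfies
\begin{equation}\label{eq:mimic}
F_b\cdot z\ge c_b\ \text{ and }\ F_b\cdot h(z)<P_F(b)\quad\Longrightarrow\quad F_\mu\cdot z-c_\mu>F_b\cdot z-c_b .
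\end{equation}
We call such a $\mu$ a \emph{mimic} of $b$. Every mimic has $c_\mu<c_b$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of contracts that satisfy the premise of~\eqref{eq:mimic}. It is convex and contains the constant contract $c_b$. Define an affine map $g$ by $g_i(z)=(F_b-F_i)\cdot z-c_b+c_i$ for $i\ne b$. By the definition of the price, $g(Z)$ is disjoint from the nonnegative orthant. Adding a small positive constant to $z\in Z$ moves it into the interior of $Z$ and does not change $g(z)$. Hence $g(Z)=g(\operatorname{int}Z)$ is relatively open.

If a nonempty polyhedron is disjoint from the relative interior of a nonempty convex set, then they are separated by a hyperplane that does not contain the convex set~\cite[Theorem~20.2]{R70}. We obtain $\mu\ge0$ and $\beta\le0$ such that $\mu\cdot g\le\beta$ on $Z$, with $\mu\neq0$ and with strict inequality somewhere. A linear function that attains its maximum on a relatively open convex set is constant there. So $\mu\cdot g<\beta\le0$ on all of $Z$. Normalizing $\mu$ gives~\eqref{eq:mimic}, and the constant contract $c_b$ gives $c_\mu<c_b$.
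\end{proof}

The second lemma is the sufficient statistic argument of~\cite{H79}, applied only to an action and its mimic.

\begin{lemma}\label{lem:keep}
Let $\mu$ be a mimic of $b$, and let the test $q$ satisfy
\begin{equation}\label{eq:harm}
F_\mu(\omega)\,q_b(\omega)=\sum_i\mu_iF_i(\omega)\,q_i(\omega)\qquad\text{for all }\omega\in\Omega.
\end{equation}
Then $P_{F^q}(b)=P_F(b)$, and $\mu$ is also a mimic of $b$ under $F^q$.
\end{lemma}
\begin{proof}
Given a contract $z$ for $F^q$, let $\bar z(\omega)=q_b(\omega)z(\omega,+)+(1-q_b(\omega))z(\omega,-)$. Then
\[
F_b\cdot\bar z=F^q_b\cdot z,\qquad F_\mu\cdot\bar z=F^q_\mu\cdot z,\qquad F_b\cdot h(\bar z)\le F^q_b\cdot h(z),
\]
by definition, by~\eqref{eq:harm} and by convexity, respectively. Suppose that $F^q_b\cdot z\ge c_b$ and $F^q_b\cdot h(z)<P_F(b)$. Applying~\eqref{eq:mimic} to $\bar z$ shows that the agent strictly prefers $\mu$ to $b$ under $z$. Hence $P_{F^q}(b)\ge P_F(b)$, and both claims follow from Lemma~\ref{lem:basic}(a).
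\end{proof}

\paragraph{The chain test.} Fix a target $a\in A$. Choose a mimic $\mu^b$ for every $b\ne a$ with $P_F(b)>h(c_b)$. For each outcome $\omega$, define a Markov chain on $A$ as follows. If $b$ has been given a mimic and $F_{\mu^b}(\omega)>0$, the chain moves from $b$ to $i$ with probability
\[
\frac{\mu^b_i\,F_i(\omega)}{F_{\mu^b}(\omega)}.
\]
All other states, including $a$, are absorbing. The \emph{chain test} for $a$ is
\[
q_b(\omega)=\Pr\big[\text{the chain for $\omega$, started at $b$, ever visits }a\big].
\]
Action $a$ always passes. Equation~\eqref{eq:harm} holds for every pair $(b,\mu^b)$: if $F_{\mu^b}(\omega)>0$ it follows by conditioning on the first step, and otherwise both sides vanish.

\begin{lemma}\label{lem:noise}
Suppose that the chain test $q$ for $a$ satisfies $P_{F^q}(a)=h(c_a)$. Then for every $s\in[h(c_a),P_F(a)]$, some test gives $a$ the price $s$ and preserves the prices and the chosen mimics of all other actions.
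\end{lemma}
\begin{proof}
For $\theta\in[0,1]$, let $I^\theta$ be obtained by adding the test $\frac12+\theta(q-\frac12)$ to $F$. This test still satisfies~\eqref{eq:harm} for every pair $(b,\mu^b)$, so Lemma~\ref{lem:keep} applies to these actions. Every other action $b\ne a$ already has its first-best price, and keeps it by Lemma~\ref{lem:basic}(a).

Let $\phi(\theta)=P_{I^\theta}(a)$. Then $h(c_a)=\phi(1)\le\phi(\theta)\le\phi(0)=P_F(a)$. It remains to show that $\phi$ is continuous as a map to the extended reals. These inequalities give lower semicontinuity at $1$ and upper semicontinuity at $0$. Lower semicontinuity on $[0,1)$ follows from Lemma~\ref{lem:basic}(b), since the matrices $I^\theta$ with $\theta<1$ have the same zero entries.

Finally, let $\theta>0$ and $\phi(\theta)<\infty$. Write a cheapest contract for $a$ as $z(\omega,\pm)=m(\omega)\pm d(\omega)$. Then
\[
I^\theta_i\cdot z=\sum_\omega F_i(\omega)\big[m(\omega)+\theta\,(2q_i(\omega)-1)\,d(\omega)\big].
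\]
Fix a small $\delta>0$. For $\theta'$ near $\theta$, the contract $m+\delta\pm(\theta/\theta')d$ has values in $J$. Under $I^{\theta'}$ it gives each action in $A$ its former utility plus $\delta$, so it induces $a$. Letting $\theta'\to\theta$ and then $\delta\to0$ gives $\limsup_{\theta'\to\theta}\phi(\theta')\le\phi(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
We first verify the hypothesis of Lemma~\ref{lem:noise} for an arbitrary target $a$. Every mimic $\mu$ of an action $b$ satisfies
\begin{equation}\label{eq:ratio}
c_\mu F_b(\omega)\le c_bF_\mu(\omega)\qquad\text{for all }\omega.
\end{equation}
This is trivial if $F_b(\omega)=0$. Otherwise, apply~\eqref{eq:mimic} to the contract that pays $c_b/F_b(\omega)$ at $\omega$ and nothing elsewhere, whose expected transfer under $b$ is $c_b<P_F(b)$.

Fix $\omega$, and let $q^{k}_b$ be the probability that the chain started at $b$ visits $a$ within $k$ steps. We claim that
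\begin{equation}\label{eq:key}
c_a\,F_b(\omega)\,q^k_b\le c_b\,F_a(\omega)\qquad\text{for all }b\in A\text{ and }k\ge0.
\end{equation}
For $b=a$ this is an equality. For $b\ne a$, the left side is zero if $k=0$ or if $b$ is absorbing. In the remaining case, write $\mu=\mu^b$. By induction on $k$ and then~\eqref{eq:ratio},
\[
c_aF_b(\omega)\,q^{k}_b=\frac{F_b(\omega)}{F_\mu(\omega)}\sum_i\mu_i\,c_aF_i(\omega)\,q^{k-1}_i\le\frac{F_b(\omega)}{F_\mu(\omega)}\,c_\mu F_a(\omega)\le c_bF_a(\omega).
\]
Let $k\to\infty$ in~\eqref{eq:key} and sum over $\omega$. We get $c_a\Pr[b\text{ passes}]\le c_b$ for every $b$. So the contract that pays $c_a$ for a pass and nothing for a failure gives utility $0$ to action $a$ and at most $0$ to every other action. Hence $P_{F^q}(a)=c_a$, and Lemma~\ref{lem:noise} applies.

(a) Necessity is Lemma~\ref{lem:basic}(a). For sufficiency, apply Lemma~\ref{lem:noise} to the actions one at a time, with the current information structure in the role of $F$. Each step sets one price and changes no other.

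(b) If a refinement $I$ implements $(a,s)$, then $s=P_I(a)\ge c_a$ and $r_a-s=\pi_I\ge\pi_F$. Conversely, let $c_a\le s\le r_a-\pi_F$. Since $\pi_F\ge r_a-P_F(a)$, we have $s\le P_F(a)$. By Lemma~\ref{lem:noise}, one test sets the price of $a$ to $s$ and changes no other price. Every other choice then gives the principal at most $\pi_F\le r_a-s$.
\end{proof}

\section{Risk-Averse Agent}\label{sec:averse}
Risk neutrality entered the last proof through~\eqref{eq:ratio}. For a risk-averse agent we keep the same test and replace that step. Call $F$ \emph{downward binding} if, for every $b$, the price $P_F(b)$ is unchanged when we drop the constraints against all actions $i$ with $c_i\ge c_b$. An uninformative $F$ is an example.

\begin{theorem}\label{thm:averse}
Suppose that either (i) liability is unlimited, $v$ is not affine and $F$ is arbitrary, or (ii) liability is limited and $F$ is downward binding.
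\begin{enumerate}[label=(\alph*)]
\item A vector $p$ is the price list of some refinement of $F$ if and only if $h(c_b)\le p_b\le P_F(b)$ for all $b\in A$. It suffices to add one test for each price that changes.
\item A pair $(a,s)$ is implementable by a refinement of $F$ if and only if $h(c_a)\le s\le r_a-\pi_F$. It suffices to add one test.
\end{enumerate}
\end{theorem}

In case~(i) the agent's equilibrium utility is zero, since the principal can subtract a constant from $z$. So part~(b) determines the implementable utility profiles as well.

\begin{proof}
It is enough to show that the chain test $q$ for a target $a$ gives $P_{F^q}(a)=h(c_a)$. Both parts then follow from Lemma~\ref{lem:noise}, as in the proof of Theorem~\ref{thm:neutral}.

\emph{Case (i).} If $\mu$ is a mimic of $b$, then the support of $F_\mu$ is contained in that of $F_b$. Otherwise, a contract equal to $c_b$ on the support of $F_b$ and sufficiently low elsewhere would violate~\eqref{eq:mimic}.

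We show by induction on $c_b$ that every action $b$ with $c_b<c_a$ fails the test with positive probability. If $b$ has not been given a mimic, it always fails. Otherwise let $\mu=\mu^b$. Since $c_\mu<c_b$, there is an $i$ with $\mu_i>0$ and $c_i<c_b$. By induction, $F_i(\omega)(1-q_i(\omega))>0$ for some $\omega$. Then $F_\mu(\omega)>0$, and hence $F_b(\omega)>0$. By~\eqref{eq:harm},
\[
F_\mu(\omega)\,(1-q_b(\omega))\ge\mu_iF_i(\omega)\,(1-q_i(\omega))>0,
\]
so $b$ can fail at $\omega$.

Now promise utility $c_a$ for a pass and a sufficiently low utility for a failure. Action $a$ gets $0$, cheaper actions get less than $0$, and any other action $b$ gets at most $c_a-c_b\le0$. So $P_{F^q}(a)=h(c_a)$.

\emph{Case (ii).} Carry out the proof of Lemma~\ref{lem:mimic} using only the coordinates $i$ with $c_i<c_b$. This gives each $b$ with $P_F(b)>h(c_b)$ a mimic supported on strictly cheaper actions. With these mimics, a chain started at an action cheaper than $a$ never visits $a$. Promising $c_a$ for a pass and $0$ for a failure therefore induces $a$, and $P_{F^q}(a)=h(c_a)$.

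This argument uses only the mimics of actions cheaper than $a$. For part~(a), treat the actions in order of nonincreasing cost. When we reach $a$, the cheaper actions have not been treated, so they still have their original mimics by Lemma~\ref{lem:noise}.
\end{proof}

Some assumption on $F$ is needed in case~(ii), however mild the risk aversion is.

\begin{proposition}\label{pro:both}
For every strictly concave $v$ with limited liability, there is an instance with four actions and four outcomes in which both parts of Theorem~\ref{thm:averse} fail.
\end{proposition}
\begin{proof}
Choose points $0<y_1<y_2<y_3<y_4$ of $J$ at which $h$ is differentiable. The slopes $d_k=h'(y_k)$ satisfy $0<d_1<d_2<d_3<d_4$. For a small $\kappa>0$, set
\[
\lambda=\frac{(1-\kappa)\,d_3}{1-\kappa-\kappa^3},\qquad p=\kappa\Big(1-\frac{d_2}{\lambda}\Big),\qquad p'=\frac{p}{1-\kappa^2}\Big(1-\frac{d_1}{2d_4}\Big).
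\]
Then $\lambda>d_3$, and $p-p'$ is positive and of order $\kappa$. The following table defines four actions $o,i,b,a$ and two contracts.
\[
\begin{array}{c|cccc}
\text{outcome}&1&2&3&4\\\hline
F_o&0&0&p'&\text{the rest}\\
F_i&\kappa^3&2\kappa^2(1-\kappa)&p&\text{the rest}\\
F_b&1-\kappa&0&\kappa&0\\
F_a&\kappa&1-\kappa&0&0\\\hline
z^i&0&y_4&y_1&0\\
z^b&y_3&0&y_2&0
\end{array}
\]
Let $c_o=0$. Define $c_i$ and $c_a$ so that $o,i,a$ are tied under $z^i$, and define $c_b$ so that $i,b$ are tied under $z^b$. Then $c_i=(p-p')y_1+O(\kappa^2)$, while $c_b\to y_3$ and $c_a\to y_4$ as $\kappa\to0$.

Under $z^i$, the three tied actions get $p'y_1>0$ and $b$ gets a negative utility. Under $z^b$, action $a$ gets a negative utility and $o$ gets $p'y_2>0$. The two tied actions beat $o$ by $(p-p')(y_2-y_1)-O(\kappa^2)>0$. So $z^i$ induces $i$ and $z^b$ induces $b$, with slack participation constraints.

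Let $\mu$ put weight $\kappa^2$ on $a$ and the rest on $o$. Coordinate by coordinate, $z^i$ minimizes $F_i\cdot h(z)-2d_4(F_i-F_\mu)\cdot z$ over $J^4$, and $z^b$ minimizes $F_b\cdot h(z)-\lambda(F_b-F_i)\cdot z$. Indeed, the derivative vanishes at each paid outcome, and the function is nondecreasing in each unpaid coordinate. Up to constants, these are Lagrangians whose multipliers lie on tied actions. Hence $z^i$ and $z^b$ are cheapest contracts for $i$ and $b$.

Suppose that a refinement $I$ keeps the prices of $i$ and $b$. We show that $P_I(a)>h(c_a)$. Write $F=IG$. Replacing $I$ by the structure with entries $I_j(\sigma)G(\sigma,\omega)$ changes no price, as each of the two refines the other. So we may assume that every signal lies over a single outcome. The contracts $z^i$ and $z^b$ are still cheapest under $I$.

A convex program with affine constraints, a finite value and a feasible point in the interior of its domain has Lagrange multipliers~\cite[Theorem~28.2]{R70}. Here we get such a point by adding a small constant to a contract. Thus for $j\in\{i,b\}$ there are $\lambda^j_k\ge0$, supported on the actions tied with $j$ under $z^j$, such that for every signal $\sigma$,
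\[
z^j(\sigma)\ \text{ minimizes }\ I_j(\sigma)\,h(y)-y\sum_{k\neq j}\lambda^j_k\big(I_j(\sigma)-I_k(\sigma)\big)\ \text{ over }y\in J.
\]

Take $j=b$ and a signal $\sigma$ over outcome 1. The condition reads $d_3I_b(\sigma)=\lambda^b_i(I_b(\sigma)-I_i(\sigma))$. Summing over these signals gives $\lambda^b_i=\lambda>d_3$. Hence $I_b(\sigma)>0$ implies $I_i(\sigma)>0$.

Take $j=i$ and let $\Lambda=\lambda^i_o+\lambda^i_a$. The conditions over outcome 2 give $\Lambda\ge d_4$. If a signal $\sigma$ over outcome 1 had $I_i(\sigma)>0=I_a(\sigma)$, then $0$ would minimize $h(y)-\Lambda y$. This is false, because $h(y_1)\le d_1y_1<\Lambda y_1$. Hence $I_i(\sigma)>0$ implies $I_a(\sigma)>0$.

So every signal that $b$ can emit over outcome 1 is in the support of $I_a$. By strict convexity, a contract that induces $a$ with expected transfer $h(c_a)$ equals $c_a$ on that support. It would give $a$ utility $0$ and give $b$ at least $(1-\kappa)c_a-c_b>0$, a contradiction. Thus part~(a) fails.

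For part~(b), set $r_0=0$, $r_a=h(c_a)$, and $r_j=P_F(j)$ for $j\in\{o,i,b\}$. Then $\pi_F=0$, and the pair $(a,h(c_a))$ meets both bounds. A refinement that implements it must keep the prices of $i$ and $b$, which we have just ruled out.
\end{proof}

\section{Limiting the Information of the Principal}\label{sec:garble}
We turn to a regulator who must choose a garbling of $F$. Throughout this section the agent is risk-neutral with limited liability, and the inputs of computational problems are rational.

A \emph{score} is a vector $f=Ft\in\R^A$, where $t\in\R^\Omega_{\ge0}$. For $\alpha\ge0$, let $B_f(\alpha)$ be the set of actions $i\in A$ that maximize $\alpha f_i-c_i$. The next proposition says that the regulator in effect chooses a score, and the principal chooses its scale $\alpha$. It is a form of the reduction to two signals in~\cite{MSZ}, stated so that it can be used algorithmically.

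\begin{proposition}\label{pro:char}
A pair $(a,s)$ is implementable by a garbling of $F$ if and only if $c_a\le s\le r_a-r_0$ and some score $f$ satisfies $f_a=s$, $a\in B_f(1)$, and
\begin{equation}\label{eq:scale}
\min\{w_j,\ r_j-\alpha f_j\}\le r_a-s\qquad\text{for all }\alpha\ge0\text{ and }j\in B_f(\alpha).
\end{equation}
Two signals suffice. Deciding this condition is in NP, and takes polynomial time if $|\Omega|$ is fixed.
\end{proposition}
\begin{proof}
Write $x=r_a-s$. Suppose that $FG$ implements $(a,s)$ with the contract $z$. Then $c_a\le s\le r_a-r_0$, and $f=FGz$ is a score with $f_a=s$ and $a\in B_f(1)$. Given $j\in B_f(\alpha)$, the principal can induce $j$ by offering $\alpha z$ plus the constant $\max\{0,c_j-\alpha f_j\}$. She then gets the left side of~\eqref{eq:scale}, which is therefore at most $x$.

Conversely, let $f=Ft$ satisfy the conditions. Take a small $\eta>0$ with $\eta t\le\frac12$. After outcome $\omega$, send a high signal with probability $\eta t(\omega)$ and a low signal otherwise. Describe a contract by its payment $\beta$ for the low signal and its payment $\beta+\alpha/\eta$ for the high one. Action $i$ receives $\beta+\alpha f_i$ in expectation. Limited liability gives $\beta\ge0$ and
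\begin{equation}\label{eq:neg}
\alpha<0\quad\Longrightarrow\quad|\alpha|\le\eta\beta\ \text{ and }\ \beta+\alpha f_i\ge\beta/2\text{ for all }i.
\end{equation}
The contract $(\alpha,\beta)=(1,0)$ induces $a$ and gives the principal $x\ge r_0\ge0$. Consider any contract that induces some $j\in A$. It gives her at most $w_j$. If $\alpha\ge0$, then $j\in B_f(\alpha)$ and she also gets at most $r_j-\alpha f_j$, so at most $x$. If $\alpha<0$ and $\beta\ge2\max_ir_i$, she gets at most $0$ by~\eqref{eq:neg}. In the remaining case $|\alpha|\le2\eta\max_ir_i$, so for small enough $\eta$ only a cheapest action can be induced. Then $j\in B_f(0)$, and $w_j\le x$ by~\eqref{eq:scale}.

For the complexity claims, note that~\eqref{eq:scale} fails exactly when, for some $j$ with $w_j>x$, the system
\[
\alpha\ge0,\qquad\alpha(f_j-f_i)\ge c_j-c_i\ \ (i\in A),\qquad-\alpha f_j>x-r_j
\]
has a solution $\alpha$. Each inequality compares $\alpha\psi(t)$ with a constant $\gamma$, where $\psi$ is affine. Solvability depends only on the signs of the functions $\psi$ and of $\gamma\psi'-\gamma'\psi$ over pairs of inequalities. So whether $t$ is a witness depends only on the signs of polynomially many affine functions of $t$. Every realizable sign pattern is realized by a rational $t$ of polynomial size. In fixed dimension there are polynomially many patterns, and linear programming lists them.
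\end{proof}

An \emph{$\eps$-equilibrium} consists of a contract and a rule that assigns a reply in $A\cup\{0\}$ to every contract. Each reply must be within $\eps$ of optimal for the agent, and the contract must be within $\eps$ of optimal for the principal against the rule.

\begin{theorem}\label{thm:ptas}
Let all costs and incomes lie in $[0,1]$, and let $0<\eps<1$. In time $(n/\eps)^{O(1/\sqrt\eps)}$ times a polynomial in the input size, one can compute for each $a\in A$ a finite union $S_a$ of closed intervals with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $(a,s)$ is implementable by a garbling of $F$, then $s\in S_a$.
\item If $s\in S_a$, then an explicit garbling with two signals has an $\eps$-equilibrium with action $a$ and expected transfer $s$. In it, the principal optimizes exactly, and so does the agent on the equilibrium path.
\end{enumerate}
\end{theorem}

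A regulator who optimizes over the sets $S_a$ therefore does at least as well as in any exact equilibrium, whatever its objective over action-transfer pairs.

\begin{proof}
If $c_a=0$, the price of $a$ is always $0$. By Lemma~\ref{lem:basic}(a), it then suffices to check whether the uninformative structure implements $(a,0)$. So assume $c_a>0$.

A \emph{plan} consists of scales $0=\alpha_0<\dots<\alpha_L$, actions $j_0,\dots,j_L\in A$ of which $j_0$ is a cheapest action, and a choice of one alternative in (L3) for each $\ell<L$. It defines the following linear constraints on $t\ge0$, where $f=Ft$ and $x=r_a-f_a$.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item $c_a\le f_a\le r_a-r_0$ and $a\in B_f(1)$.
\item $\alpha f_i-c_i\le\alpha f_{j_\ell}-c_{j_\ell}+\eps$ for all $\ell<L$, $\alpha\in\{\alpha_\ell,\alpha_{\ell+1}\}$ and $i\in A$.
\item For each $\ell<L$, either $w_{j_\ell}\le x$ or $r_{j_\ell}-\alpha_\ell f_{j_\ell}\le x$.
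\item $\alpha_Lf_{j_L}-c_{j_L}\ge1$.
\end{enumerate}
By (L1), $c_a\le\max_if_i\le2$. For each power of two $M\in[c_a,2]$, enumerate the plans with $L\le1+\sqrt{6/\eps}$ whose scales are multiples of $\gamma=\eps/(2M)$ and are at most $5/M$. The feasible values of $f_a$ for a plan form an interval, which two linear programs compute. Let $S_a$ be the union of these intervals. The running time is as stated.

(a) Let $f$ be a witness from Proposition~\ref{pro:char}, and choose $M$ with $M/2<\max_if_i\le M$. Let $U(\alpha)=\max_i(\alpha f_i-c_i)$, and let $\bar\alpha$ be the first positive multiple of $\gamma$ with $U(\bar\alpha)\ge1$. Since $U(\alpha)\ge\alpha\max_if_i-1$, we have $\bar\alpha\le5/M$ and $\bar\alpha\max_if_i\le3$.

Starting from $\alpha_0=0$, choose $j_\ell\in B_f(\alpha_\ell)$ and define its regret $R_\ell(\alpha)=U(\alpha)-(\alpha f_{j_\ell}-c_{j_\ell})$. Let $\alpha_{\ell+1}$ be the first multiple of $\gamma$ after $\alpha_\ell$ at which $R_\ell>\eps/2$, or $\bar\alpha$ if that comes first. Stop when $\alpha_L=\bar\alpha$. One step of size $\gamma$ raises the regret by at most $\gamma M=\eps/2$, so (L2) holds. Constraints (L1) and (L3) follow from Proposition~\ref{pro:char}, and (L4) from the choice of $\bar\alpha$.

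It remains to bound $L$. Since $j_\ell$ is optimal at $\alpha_\ell$ and $j_{\ell+1}$ is optimal at $\alpha_{\ell+1}$,
\[
0\le R_\ell(\alpha_{\ell+1})\le(\alpha_{\ell+1}-\alpha_\ell)(f_{j_{\ell+1}}-f_{j_\ell}).
\]
The regret here exceeds $\eps/2$ for every $\ell<L-1$. Taking square roots, summing, and applying the Cauchy--Schwarz inequality gives $(L-1)\sqrt{\eps/2}\le\sqrt{\bar\alpha\max_if_i}\le\sqrt3$. So this plan is enumerated.

(b) Let $t$ be feasible for a plan, with $f_a=s$. Use the garbling from the proof of Proposition~\ref{pro:char}, with $\eta\le\eps/4$. The agent replies to $(\alpha,\beta)=(1,0)$ with $a$. This is an exact best response, and it gives the principal $x\ge r_0\geq0$. He replies to the other contracts as follows.
\begin{itemize}
\item If $\alpha_\ell\le\alpha<\alpha_{\ell+1}$, he takes $j_\ell$ when its utility is nonnegative, and the default otherwise. This is within $\eps$ of optimal, by (L2) and linearity in $\alpha$. The principal gets $r_0$ or at most $\min\{w_{j_\ell},r_{j_\ell}-\alpha_\ell f_{j_\ell}\}\le x$.
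\item If $\alpha<0$ and $\beta<2$, he does the same with $j_0$. This is within $\eps$ of optimal, because $j_0$ is cheapest and $|\alpha|f_{j_0}\le4\eta\le\eps$ by~\eqref{eq:neg}. The principal gets $r_0$ or at most $w_{j_0}\le x$.
\item Otherwise he takes an exact best response. By (L4) or~\eqref{eq:neg}, it is the default or it receives at least $1$ in expectation. The principal gets at most $r_0$.
\end{itemize}
Thus $(1,0)$ is optimal for the principal against this rule.
\end{proof}

\subsection{A Matching Hardness Result}
Neither the incentive error nor the exponent in Theorem~\ref{thm:ptas} can be avoided.

\begin{theorem}\label{thm:hard}
Consider instances with costs and incomes in $[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item Deciding whether a given pair is implementable by a garbling is NP-complete. Deciding whether the unique welfare-maximizing action is implementable is NP-hard.
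\item It is NP-hard to approximate within a factor of $2^n$ either the best welfare or the best agent's utility implementable by a garbling.
\item Assume the Exponential Time Hypothesis, and let $g$ be any computable function. No algorithm with running time $g(\eps)\cdot(\text{input size})^{o(1/\sqrt\eps)}$ distinguishes instances in which some garbling implements welfare at least $\frac18$ from instances in which every $\eps$-equilibrium of every garbling has welfare at most $\frac1{50}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Independent Set}. The input is a graph on $N$ vertices, with vertex set $V$ partitioned into nonempty cliques $V_1,\dots,V_k$, where $k\ge2$. The question is whether there is an independent set of size $k$. This problem is NP-hard. Under the Exponential Time Hypothesis, it has no algorithm with running time $g(k)N^{o(k)}$ for any computable $g$ (see~\cite{CHKX} and~\cite[Chapter~14]{C15}). Let $\Gamma(u)$ be the set of neighbors of a vertex $u$.

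\emph{Construction.} Fix a rational $0<\rho\le\frac1{20}$ and set
\[
p_\ell=\rho\Big(1+\frac\ell k\Big)\ \ (1\le\ell\le k),\qquad\delta=\frac{\rho}{50k^2},\qquad\eps=\frac{\rho\delta}3,\qquad\eta=\frac\eps{2N}.
\]
Let $r_0=0$. Each action $i$ below comes with an affine function $\zeta_i$ from distributions $\tau$ on $V$ to $[0,1]$.
\[
\begin{array}{l|c|c|l}
\text{action}&\text{cost}&\text{income}&\zeta_i(\tau)\\\hline
o&0&0&0\\
d&1/8&0&1/2\\
a&3/8&1/2+\rho^2&1\\
u\in V_\ell&p_\ell^2/2&0&p_\ell-8k\delta\,\tau(\Gamma(u))\\
b_\ell&p_\ell^2/2&8\rho^2&p_\ell-\delta\\
b'_\ell&p_\ell^2/2&8\rho^2&p_\ell+\delta\,(3-4k\,\tau(V_\ell))
\end{array}
\]
We call the actions in the last three rows \emph{level} $\ell$. There is an outcome $\omega_u$ for each vertex $u$, with $F_i(\omega_u)=\eta\,\zeta_i(\mathbf 1_u)$, where $\mathbf 1_u$ is the point mass at $u$. One more outcome, $\omega_0$, takes the remaining probability. Action $a$ has welfare $\frac18+\rho^2$, and every other action has welfare at most $8\rho^2$.

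\emph{If the independent set exists, then $(a,\frac12)$ is implementable.} Let $\tau$ be uniform on the set. Then $f=\zeta(\tau)/2$ is a score with $f_a=\frac12$. At scale $1$, actions $a$ and $d$ get $\frac18$ and all others get less, so $a\in B_f(1)$. Comparison with $d$ shows that $a\in B_f(\alpha)$ only if $\alpha\ge1$, and so $a$ satisfies~\eqref{eq:scale}. The chosen vertex of $V_\ell$ has $\zeta=p_\ell$, whereas $b_\ell$ and $b'_\ell$ have $\zeta=p_\ell-\delta$ and the same cost. Thus $b_\ell,b'_\ell\notin B_f(\alpha)$ for $\alpha>0$, and $B_f(0)=\{o\}$. The remaining actions have no income. Proposition~\ref{pro:char} now applies, and the agent gets $\frac18$.

\emph{If it does not exist, then no $\eps$-equilibrium of any garbling has action $a$.} Suppose that one does, with garbling $FG$ and contract $z$. Let $t=Gz$, $f=Ft$ and $\beta=t(\omega_0)$. The zero contract gives the principal at least $0$, so $f_a\le r_a+\eps\le1$. Since $F_a(\omega_0)\ge\frac12$, we get $\beta\le2$. Write $\eta\,t(\omega_u)=m\,\tau(u)$, where $m\ge0$ and $\tau$ is a distribution on $V$. Abbreviating $\zeta_i=\zeta_i(\tau)$, we have
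\[
f_i=\beta+m\,\zeta_i-e_i,\qquad\text{where }e_i=\beta\sum_uF_i(\omega_u)\in[0,\eps].
\]
Action $a$ is at most $\eps$ worse than $d$ for the agent, so $m\ge\frac12-4\eps$. Hence the principal gets
\begin{equation}\label{eq:path}
r_a-f_a\le\rho^2-\beta+5\eps.
\end{equation}

Say that $u\in V_\ell$ \emph{covers} level $\ell$ if $\zeta_u>\max\{\zeta_{b_\ell},\zeta_{b'_\ell}\}-\delta$. For such a $u$, comparison with $b_\ell$ gives $\tau(\Gamma(u))<\frac1{4k}$. Comparison with $b'_\ell$, using $\zeta_u\le p_\ell$, gives $\tau(V_\ell)>\frac1{2k}$. As $V_\ell$ is a clique, $\tau(u)>\frac1{4k}$. It follows that no two covering vertices are adjacent. So some level $\ell$ is not covered.

Let the principal deviate to the contract $\alpha z$, where $\alpha=p_\ell/m\le1$. Action $i$ then gives the agent $\alpha\beta+\psi_i-\alpha e_i$, where $\psi_i=p_\ell\zeta_i-c_i$. Put
\[
\psi^*=\max\{\psi_{b_\ell},\psi_{b'_\ell}\}\ge p_\ell^2/2-p_\ell\delta\ge\rho\delta.
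\]
Every $i\notin\{b_\ell,b'_\ell\}$ has $\psi_i\le\psi^*-\rho\delta$. For $i\in V_\ell$, this holds because the level is not covered. For $i\in\{o,d,a\}$, it holds because $\psi_i\le0$. For $i$ at another level $\ell'$, we have $\zeta_i\le p_{\ell'}+3\delta$, and so
\[
\psi_i\le\frac{p_\ell^2}2-\frac{(p_\ell-p_{\ell'})^2}2+3p_\ell\delta\le\psi^*-25\rho\delta+8\rho\delta.
\]
Since $\rho\delta=3\eps$, all these actions, and the default, are at least $2\eps$ worse than optimal. The agent must therefore reply with $b_\ell$ or $b'_\ell$. The principal gets at least $8\rho^2-\beta-p_\ell(p_\ell+3\delta)\ge3\rho^2-\beta$. This exceeds the bound in~\eqref{eq:path} by more than $\eps$, a contradiction.

\emph{Conclusion.} Part~(a) follows, with membership in NP given by Proposition~\ref{pro:char}. For part~(b), take $\rho=2^{-n}$, where $n=N+2k+3\ge9$ is the number of actions. Both objectives are at least $\frac18$ if the independent set exists and at most $8\rho^2$ otherwise, and the ratio of these bounds exceeds $2^n$. For part~(c), take $\rho=\frac1{20}$. Then $8\rho^2=\frac1{50}$ and $1/\sqrt\eps=\Theta(k)$.
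\end{proof}

\section{Additional Related Literature}\label{sec:related}
\textbf{Closely related works.} The threshold theorems of Babichenko et al.~\cite{BTXZ} concern refinements of an uninformative $F$, or equivalently garblings of a fully revealing one. Their hardness result concerns entrywise bounds on the information structure, which is a different constraint from garbling. Mahzoon et al.~\cite{MSZ} let the agent garble the outcome. They show that two signals suffice, give conditions under which the agent extracts the first-best surplus, and identify models in which threshold signals are optimal. Theorems~\ref{thm:ptas} and~\ref{thm:hard} determine the complexity of garbling when incomes are arbitrary. Garrett et al.~\cite{GGSS} design the production technology rather than the information, and Georgiadis and Szentes~\cite{GS20} let the principal buy information for her own use.

\textbf{The informativeness principle.} Chaigneau, Edmans and Gottlieb show that an informative signal can be worthless under limited liability~\cite{CEG14} or when the first-order approach fails~\cite{CEG19}. Lemma~\ref{lem:keep} is a statement of this kind. What is new here is a single signal that is worthless for all actions but one and gives that one its first-best price. Kim~\cite{K95} and Xia~\cite{X25} rank pairs of information structures across classes of agency problems, whereas we fix the problem and vary the structure.

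\textbf{Information design and techniques.} Bergemann, Brooks and Morris~\cite{BBM15} show that information about buyers can produce every feasible division of surplus in which buyers get a nonnegative amount and the seller gets at least her uninformed profit. In our theorem, $\pi_F$ plays the role of that profit. Using mixed deviations to certify that an action cannot be induced is due to Hermalin and Katz~\cite{HK91}. Reading the multipliers of incentive constraints as a Markov chain on actions is familiar from Myerson's dual reduction~\cite{M97}. Our chain depends on the outcome, and we use its hitting probabilities as a signal. Theorem~\ref{thm:ptas} uses the classic fact that $O(1/\sqrt\eps)$ tangents approximate a convex function of one variable~\cite{R92}. Approximate incentive constraints were used to obtain tractability in contract design by D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT21}.

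\section{Conclusions and Future Work}\label{sec:con}
In both standard models of moral hazard, the first-best bound and the informativeness principle are the only restrictions on how additional information changes prices. Two thresholds therefore describe everything that a regulator can implement by adding information. For a regulator who can only remove information, the problem is NP-complete, and its approximate version has exponent $\Theta(1/\sqrt\eps)$.

Several questions remain. When risk aversion and limited liability are combined, we have characterized action-transfer pairs only for downward binding $F$, and we have not characterized the agent's utility. Proposition~\ref{pro:both} shows that a general answer must involve constraints that link the prices of different actions. Our results on garbling assume risk neutrality, and our reduction sets incomes separately from the outcome, as the model of~\cite{BTXZ} allows. Finally, with several agents, each action profile has a mimic for each agent, so condition~\eqref{eq:harm} no longer comes from a single Markov chain. We do not know whether the exact converse extends to that setting.

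\end{document}
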